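\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\bN}{\mathbb N}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\tn}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sch}{\Lambda^{\mathrm{Sch}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{subsection}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\swapnumbers
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\title{Witt vectors of semirings from a single closure property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Borger's theorems that the big and $p$-typical Witt vector
functors extend to comonads on commutative semirings. The monomial, Schur, and
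$p$-typical extensions all follow from one closure property under plethysm. We check it
by substituting monomials, by composing polynomial maps of matrices, and by two
Leibniz rules, respectively. No positivity theorem is quoted: the Schur case is derived
from one trace computation, and the $p$-typical basis from the uniqueness of base-$p$
expansions.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A Witt vector functor turns a commutative ring into a new one, whose operations are
given in coordinates by universal polynomials over $\bZ$. These polynomials involve
subtraction. For instance, the sum of the big Witt vectors $(a_1,a_2,\dots)$ and
$(b_1,b_2,\dots)$ begins $(a_1+b_1,\ a_2+b_2-a_1b_1,\dots)$. The signs can be avoided
by allowing redundant coordinates. If the first two coordinates are replaced by a
triple $(a,b,c)$ subject to $a^2=b+c$, then the operations become
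\begin{align*}
 (a,b,c)+(a',b',c') &= (a+a',\ b+b'+aa',\ c+c'+aa'),\\
 (a,b,c)\,(a',b',c') &= (aa',\ bb'+cc',\ bc'+cb'),
\end{align*}
and these make sense over any semiring.

Borger \cite{Borger} showed that this can be done in all degrees. The big Witt vector
functor is $W=\Hom(\Lambda_\bZ,-)$, where $\Lambda_\bZ$ is the ring of symmetric
functions, and the coordinates $a,b,c$ above are the values on the Schur functions
$s_1,s_2,s_{11}$. Write $\Lambda_\bN$ and $\Sch$ for the $\bN$-spans of the monomial
and the Schur symmetric functions.

\begin{thmA}[Borger]
Both $\Lambda_\bN$ and $\Sch$ are $\bN$-algebras, and the functors they represent
restrict to $W$ on rings. Each of these functors can be made into a comonad on
$\bN$-algebras, compatibly with the comonad $W$, in exactly one way.
\end{thmA}

Now fix a prime $p$. Let $\psi_n$ be the $n$-th power sum, and put
$d_p=(\psi_1^p-\psi_p)/p$ and $x_{ij}=\psi_p^{\circ i}\circ d_p^{\circ j}$ for
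$i,j\geq0$, where $\circ$ is plethysm. Let $\Lambda_{\bZ,(p)}$ be the ring representing
the $p$-typical Witt vectors.

\begin{thmB}[Borger]
The $p$-typical Witt vector comonad extends to a representable comonad on
$\bN$-algebras. More precisely, the monomials $\prod x_{ij}^{m_{ij}}$ with all
$m_{ij}<p$ are a $\bZ$-basis of $\Lambda_{\bZ,(p)}$, their $\bN$-span
$\Lambda_{\bN,(p)}$ is an $\bN$-algebra, and the functor it represents has exactly one
compatible comonad structure.
\end{thmB}

Our proof of both theorems consists in checking, for each of the three representing
objects $P$, the inclusion
\[
 P\circ P^{\tn r}\subseteq P^{\tn r}.
\]
The two coproducts, their counits, and the composition law are all instances of it.
Section~\ref{sec:criterion} shows that it gives the comonad, and the remaining sections
treat the three cases. Beyond the usual description of Witt vectors of rings and
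Yoneda's lemma, we quote only the basic determinantal facts about Schur functions and
Wedderburn's theorem. These are stated in (\ref{sub:inputs}).

The proof in \cite{Borger} uses the formalism of composition algebras and treats the
structure maps separately. For $\Sch$, it quotes from Macdonald \cite{Macdonald} the
nonnegativity of the Kostka, Littlewood--Richardson, Kronecker, and plethysm
coefficients. For $\Lambda_{\bN,(p)}$, it finds a presentation of each truncation and
then transports the coproducts from iterated composition products. Baez, Moeller, and
Trimble \cite{BMT} later obtained the Schur model by decategorifying a structure on the
category of Schur functors. The argument below needs neither composition products nor
categorification. It also proves the four nonnegativity statements, without tableaux,
characters of symmetric groups, Schur--Weyl duality, highest weights, or integration
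over unitary groups. It does not remove representation theory altogether, but
Wedderburn's theorem for one explicit algebra of matrices is all that remains of it.

Much of what we use is old. Checking identities on $\bQ$-algebras is the standard
method in the theory of Witt vectors. The interpretation of plethysm as composition of
representations is classical and is explained in \cite[(5.11)]{Borger}. Lemma
(\ref{lem:characters}) is Schur's theorem \cite{Schur}, and the algebra in its proof is
a version of the Schur algebra \cite{Green}. Deducing that theorem from the two-sided
action on polynomial functions of a matrix is also a known route; see Speyer's notes
\cite{Speyer}, where the decomposition comes from the Peter--Weyl theorem. The
integrality argument at the end goes back to Frobenius \cite{Frobenius}. Lemma
(\ref{lem:joyal}) is due to Joyal \cite{Joyal}. We prove both lemmas in full. The basis
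in theorem~B and its defining relations are Borger's, and our proof of its independence
is related to the reduction modulo $p$ in Bhatt--Scholze \cite[Lemma~2.11]{BS}. What we
contribute is this proof of independence and the reduction of both theorems to one
inclusion that can be checked directly.

\section*{Conventions}

We write $\bN=\{0,1,2,\dots\}$. An $\bN$-algebra is a commutative semiring with $0$ and
$1$, and $\Hom$ denotes the set of $\bN$-algebra maps. Rings and $\bQ$-algebras are
commutative. Tensor products of $\bN$-algebras are taken over $\bN$; they are the
coproducts in that category. A comonad structure on a set-valued functor on
$\bN$-algebras includes a natural $\bN$-algebra structure on its values.

\section{A criterion for models over $\bN$}
\label{sec:criterion}

This section contains the formal part of the proof. It applies to the big and the
$p$-typical functors alike.

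\subsection{Witt vectors of rings}
Let $I$ be the set of positive integers (the big case) or the set of powers of $p$ (the
$p$-typical case). Define $\theta_n$ by $\psi_n=\sum_{d\mid n}d\theta_d^{n/d}$, and put
\[
 L=\bZ[\theta_n\mid n\in I],\qquad \Psi=\bQ\tn L=\bQ[\psi_n\mid n\in I],\qquad e=\psi_1 .
\]
Both rings are free on the generators shown, and $L$ is $\Lambda_\bZ$ or
$\Lambda_{\bZ,(p)}$. For a ring $A$, the set of Witt vectors is $W_L(A)=\Hom(L,A)$, and
the ghost components of a vector $a$ are $w_n(a)=a(\psi_n)$.

Recall that $W_L$ is a comonad on rings. The $w_n$ are ring maps, the counit $\eps$ is
$w_1$, and the comultiplication $\delta$ satisfies $w_m(w_n(\delta(a)))=w_{mn}(a)$. (See
\cite[\S1]{Hesselholt} or \cite{Rabinoff}.) On $\bQ$-algebras, the ghost components
therefore identify $W_L$ with the comonad
\begin{equation}\label{eq:ghost}
 A\mapsto A^I,\qquad \eps(a)=a_1,\qquad \delta(a)=\big((a_{mn})_m\big)_n .
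\end{equation}

\subsection{Plethysm}
For $r\geq0$ and $n\in I$, let $g\mapsto\psi_n\circ g$ be the $\bQ$-algebra endomorphism
of $\Psi^{\tn r}$ that sends $\psi_m$ to $\psi_{nm}$ in each tensor factor. For fixed
$g\in\Psi^{\tn r}$, extend $\psi_n\mapsto\psi_n\circ g$ to a $\bQ$-algebra map
\[
 \Psi\longrightarrow\Psi^{\tn r},\qquad f\mapsto f\circ g .
\]
For $r=1$, this is the usual plethysm.

\subsection{The functor $W_P$}
\label{sub:WP}
For the rest of this section, let $P$ be a sub-$\bN$-algebra of $L$ which is the
$\bN$-span of a $\bZ$-basis of $L$, and put $W_P(A)=\Hom(P,A)$. If $A$ is a ring, every
map $P\to A$ extends uniquely to $L$, and so $W_P(A)=W_L(A)$. The functor
$A\mapsto W_P(A)^r$ is represented by $P^{\tn r}$. This is the free $\bN$-module on the
tensor products of basis elements, so it embeds in $\Psi^{\tn r}$.

\begin{lemma}\label{lem:yoneda}
Let $F$ be a functor from $\bN$-algebras to sets that preserves injections. Two natural
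maps $W_P(A)^r\to F(A)$ that agree for all $\bQ$-algebras $A$ are equal. The same holds
for functors and maps defined only on rings.
\end{lemma}

\begin{proof}
By Yoneda's lemma, the two maps are given by elements of $F(P^{\tn r})$. These have the
same image under the injection $F(P^{\tn r})\to F(\Psi^{\tn r})$. For rings, replace
$P^{\tn r}$ by $L^{\tn r}$.
\end{proof}

\begin{proposition}\label{pro:criterion}
Suppose that $e\in P$ and that $P\circ P^{\tn r}\subseteq P^{\tn r}$ for $r=0,1,2$. Then
$W_P$ has a unique comonad structure that restricts to the one on $W_L$.
\end{proposition}

\begin{proof}
For $r\leq2$, an element $g\in P^{\tn r}$ defines a natural operation
$W_P(A)^r\to W_P(A)$ by
\[
 g(a_1,\dots,a_r)\colon f\mapsto(a_1\tn\cdots\tn a_r)(f\circ g).
\]
When $A$ is a $\bQ$-algebra, the $n$-th ghost component of this vector is
$(a_1\tn\cdots\tn a_r)(\psi_n\circ g)$. Define the sum, product, zero, and unit of
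$W_P(A)$ by taking $g$ to be $e\tn1+1\tn e$, $e\tn e$, $0\in\bN$, and $1\in\bN$. On
$\bQ$-algebras, these are the componentwise operations of $A^I$. So they satisfy the
$\bN$-algebra axioms for every $A$, by (\ref{lem:yoneda}) with $F=W_P$.

Next put $\eps(a)=a(e)$, and let $\delta(a)\colon P\to W_P(A)$ be the map
$g\mapsto g(a)$. On $\bQ$-algebras, $g(a)$ has ghost components $a(\psi_m\circ g)$. Thus
the identities
\[
 (g+g')(a)=g(a)+g'(a),\quad (gg')(a)=g(a)g'(a),\quad 0(a)=0,\quad 1(a)=1
\]
hold on $\bQ$-algebras, and hence always. In other words, $\delta(a)\in W_P(W_P(A))$.
The same formula for the ghost components shows that $\eps$ and $\delta$ are given by
(\ref{eq:ghost}) on $\bQ$-algebras. All iterates of $W_P$ preserve injections. So
(\ref{lem:yoneda}) shows that $\eps$ and $\delta$ are $\bN$-algebra maps, and then that
they satisfy the counit and coassociativity laws.

This structure agrees with that of $W_L$ on $\bQ$-algebras, and hence on all rings, by
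the second part of (\ref{lem:yoneda}). By the first part, it is the only one that does.
In both steps, the lemma is applied first to the $\bN$-algebra operations and then to
$\eps$ and $\delta$.
\end{proof}

\section{The monomial model}

Here and in the next section, we are in the big case.

\subsection{Restriction to finitely many variables}
\label{sub:restriction}
View an element $g\in\Psi^{\tn r}$ as a symmetric function in each of $r$ alphabets, and
let $g|_n$ be the polynomial obtained by setting all but the first $n$ variables of each
alphabet to zero. Suppose $g|_n=z_1+\cdots+z_N$, where the $z_i$ are monomials with
coefficient $1$, possibly repeated. Then for all $f\in\Psi$, we have
\begin{equation}\label{eq:subst}
 (f\circ g)|_n=f(z_1,\dots,z_N).
\end{equation}
Indeed, both sides are $\bQ$-algebra maps in $f$, and both send $\psi_m$ to
$\sum_iz_i^m$.

\begin{proposition}\label{pro:monomial}
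Theorem A holds for $\Lambda_\bN$.
\end{proposition}

\begin{proof}
The monomial symmetric functions are a $\bZ$-basis of $\Lambda_\bZ$, and their $r$-fold
tensor products span the set of $g\in\Psi^{\tn r}$ such that every $g|_n$ has
coefficients in $\bN$. So $\Lambda_\bN$ is an $\bN$-algebra containing $e$, and
(\ref{eq:subst}) gives
$\Lambda_\bN\circ\Lambda_\bN^{\tn r}\subseteq\Lambda_\bN^{\tn r}$. Now apply
(\ref{pro:criterion}).
\end{proof}

\section{The Schur model}

For $\Sch$, we make the same substitution (\ref{eq:subst}), but with the $z_i$ realized
as the eigenvalues of a matrix.

\subsection{What we quote}
\label{sub:inputs}
The Schur functions $s_\lambda=\det(h_{\lambda_i-i+j})$ are a $\bZ$-basis of
$\Lambda_\bZ$. In $n$ variables, $s_\lambda$ vanishes if $\lambda$ has more than $n$
parts. The others are given by
\[
 s_\lambda(x_1,\dots,x_n)=\det(x_i^{\lambda_j+n-j})/\det(x_i^{n-j})
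\]
and form a $\bZ$-basis of the symmetric polynomials \cite[I.3]{Macdonald}. In particular,
each has lexicographic leading coefficient $1$. The two determinantal formulas also give
Cauchy's identity
\begin{equation}\label{eq:cauchy}
 \prod_{i,j=1}^n(1-x_iy_j)^{-1}=\sum_\lambda s_\lambda(x)s_\lambda(y).
\end{equation}
To see this, write the left side as $\prod_j\sum_kh_k(x)y_j^k$ and multiply by
$\det(y_i^{n-j})$. The result is alternating in $y$, and the coefficient of
$\prod_jy_j^{\lambda_j+n-j}$ is $\det(h_{\lambda_i-i+j}(x))$.

We also use Wedderburn's theorem \cite[\S\S3--4]{Lam}: a finite-dimensional associative
unital $\bC$-algebra with no nonzero nilpotent ideal is a product $\prod_i\End(V_i)$,
with each $V_i\neq0$, and its finite-dimensional modules are the finite direct sums of
copies of the $V_i$.

For an $r$-tuple of partitions $\lambda=(\lambda^1,\dots,\lambda^r)$, write
$s_\lambda=s_{\lambda^1}\tn\cdots\tn s_{\lambda^r}$ and $|\lambda|=\sum_k|\lambda^k|$.
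The nonzero $s_\lambda|_n$ are a $\bZ$-basis of the polynomials symmetric in each
alphabet. It follows that $g\in\Psi^{\tn r}$ is an $\bN$-combination of the $s_\lambda$
if and only if, for every $n$, the polynomial $g|_n$ is an $\bN$-combination of the
$s_\lambda|_n$.

\subsection{Characters}
\label{sub:characters}
Fix $n,r\geq0$, and let $M=M_n(\bC)^r$, viewed as a set of block diagonal matrices. A
\emph{representation} of $M$ is a map $\rho\colon M\to M_N(\bC)$, with $N\geq0$, which has
polynomial entries and satisfies $\rho(1)=1$ and $\rho(XY)=\rho(X)\rho(Y)$. Its
\emph{character} is the polynomial $\tr\rho(x)$ in the entries of a diagonal matrix
$x\in M$. Conjugation by permutation matrices shows that it is symmetric in each of the
$r$ alphabets.

For diagonal $x$, expand $\rho(x)=\sum_\beta x^\beta\pi_\beta$. Comparing coefficients in
$\rho(xy)=\rho(x)\rho(y)$ shows that the $\pi_\beta$ are orthogonal idempotents, and
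their sum is $\rho(1)=1$. So after a change of basis, we have
\begin{equation}\label{eq:diagonal}
 \rho(x)=\diag(z_1,\dots,z_N),
\end{equation}
where the $z_i$ are monomials in $x$ with coefficient $1$. In particular, characters have
coefficients in $\bN$.

\begin{lemma}[Schur]\label{lem:characters}
The characters of $M$ are exactly the $\bN$-combinations of the $s_\lambda|_n$.
\end{lemma}

\begin{proof}
Fix $d\geq1$, and consider the representation $u(X)=(1\oplus X)^{\tn d}$, where $1$ is a
block of size one. Its nonzero entries are the monomials
$X^\alpha=\prod X_{ij}^{\alpha_{ij}}$ of degree at most $d$, and each of these occurs.
(Here and below, $(i,j)$ runs over the positions inside the blocks of $M$.) Hence
\[
 u(X)=\sum_{|\alpha|\leq d}X^\alpha E_\alpha,
\]
where the $E_\alpha$ are nonzero matrices with disjoint supports. The functions
$X^\alpha$ are linearly independent, so the $E_\alpha$ are a basis of the linear span $S$
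of $u(M)$. Since $u$ is multiplicative, $S$ is an algebra. Any representation $\rho$ with
entries of degree at most $d$ is the composite of $u$ and a linear map on $S$. This
linear map is multiplicative on the spanning set $u(M)$, and so $\rho$ comes from an
$S$-module.

Since $u(X)^*=u(X^*)$, the algebra $S$ is closed under conjugate transposition. If $T$
lies in a nilpotent ideal of $S$, then $T^*T$ is nilpotent, so $\tr(T^*T)=0$ and $T=0$.
Therefore $S=\prod_k\End(V_k)$ by Wedderburn's theorem. Let $\chi_k$ be the character of
$M$ acting on $V_k$ through $u$. Then the character of every $\rho$ as above is an
$\bN$-combination of the $\chi_k$.

Now let $x,y\in M$ be diagonal, and compute the trace of $T\mapsto u(x)Tu(y)$ on $S$ in
two ways. On the factor $\End(V_k)$, it is $\chi_k(x)\chi_k(y)$. On the other hand, the
equation $u(x)u(X)u(y)=u(xXy)$ shows that $E_\alpha$ is an eigenvector with eigenvalue
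$\prod(x_iy_j)^{\alpha_{ij}}$. Applying (\ref{eq:cauchy}) in each block, we get
\[
 \sum_k\chi_k(x)\chi_k(y)=\sum_{|\alpha|\leq d}\ \prod_{(i,j)}(x_iy_j)^{\alpha_{ij}}
 =\sum_{|\lambda|\leq d}s_\lambda(x)s_\lambda(y),
\]
where $\lambda$ runs over the tuples with $s_\lambda|_n\neq0$.

Write $\chi_k=\sum_{|\lambda|\leq d}a_{k\lambda}s_\lambda|_n$ with $a_{k\lambda}\in\bZ$.
The identity above says that the columns of $(a_{k\lambda})$ are orthonormal. So each
column has a single nonzero entry, equal to $\pm1$, and these entries lie in distinct
rows. No row is zero, because $\chi_k(1)=\dim V_k$. Thus $\chi_k=\pm s_\lambda|_n$ for a
bijection $k\leftrightarrow\lambda$. The signs are all $+$, since $\chi_k$ has
coefficients in $\bN$ and $s_\lambda|_n$ has leading coefficient $1$. As $d$ is arbitrary
and characters add under direct sums, the lemma follows.
\end{proof}

\begin{proposition}\label{pro:schur}
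Theorem A holds for $\Sch$.
\end{proposition}

\begin{proof}
By (\ref{sub:inputs}) and (\ref{lem:characters}), an element $g\in\Psi^{\tn r}$ is an
$\bN$-combination of the $s_\lambda$ if and only if every $g|_n$ is a character.
Characters multiply under tensor products, so $\Sch$ is an $\bN$-algebra. It contains
$e=s_1$.

Take $f\in\Sch$, $g\in(\Sch)^{\tn r}$, and $n\geq0$. Choose a representation
$\rho\colon M\to M_N(\bC)$ with character $g|_n$, in the form (\ref{eq:diagonal}). Choose
a representation $\sigma$ of $M_N(\bC)$ with character $f|_N$. Then
$X\mapsto\sigma(\rho(X))$ is a representation of $M$ with character $f(z_1,\dots,z_N)$,
which is $(f\circ g)|_n$ by (\ref{eq:subst}). Hence $f\circ g\in(\Sch)^{\tn r}$, and
(\ref{pro:criterion}) applies.
\end{proof}

This completes the proof of theorem A.

\section{The $p$-typical model}

We now take $I$ to be the set of powers of $p$, so that $L=\Lambda_{\bZ,(p)}$.

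\subsection{The operators $\varphi$ and $D$}
\label{sub:leibniz}
On each $\Psi^{\tn r}$, put
\[
 \varphi(g)=\psi_p\circ g,\qquad D(g)=d_p\circ g=\big(g^p-\varphi(g)\big)/p.
\]
Since $\varphi$ is a $\bQ$-algebra map, it commutes with $D$, and we have $D(0)=D(1)=0$
and
\begin{equation}\label{eq:leibniz}
\begin{split}
 D(a+b)&=D(a)+D(b)+\sum_{0<i<p}\frac1p\binom pi a^ib^{p-i},\\
 D(ab)&=a^pD(b)+\varphi(b)D(a).
\end{split}
\end{equation}
All coefficients here lie in $\bN$. Consequently, if $R\subseteq R'$ are
sub-$\bN$-algebras of $\Psi^{\tn r}$, and if $\varphi$ and $D$ send a set of generators
of $R$ into $R'$, then they send all of $R$ into $R'$. The same is true for subrings and
ring generators, because $D(-1)\in\bZ$.

The elements in theorem B are $x_{ij}=\varphi^iD^j(e)$. The equation
$g^p=\varphi(g)+pD(g)$ gives
\begin{equation}\label{eq:carry}
 x_{ij}^p=x_{i+1,j}+p\,x_{i,j+1}.
\end{equation}

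\begin{lemma}[Joyal]\label{lem:joyal}
The ring $L$ is freely generated by the elements $y_j=x_{0j}$, for $j\geq0$.
\end{lemma}

\begin{proof}
Put $t_k=\theta_{p^k}$ and $L_k=\bZ[t_0,\dots,t_k]$, with $L_{-1}=\bZ$. We first show by
induction that $D(t_k)\in-t_{k+1}+L_k$. The equation
$\varphi(\psi_{p^k})=\psi_{p^{k+1}}$ reads
\[
 \sum_{i=0}^kp^i\Big(\varphi(t_i)^{p^{k-i}}-(t_i^p)^{p^{k-i}}\Big)=p^{k+1}t_{k+1}.
\]
For $i<k$, the inductive hypothesis gives $\varphi(t_i)\equiv t_i^p$ modulo $pL_k$. A
congruence modulo $p^s$, with $s\geq1$, gives one modulo $p^{s+1}$ between $p$-th powers.
So the $i$-th term lies in $p^{k+1}L_k$. The last term is $-p^{k+1}D(t_k)$, and the claim
follows.

By (\ref{sub:leibniz}), we therefore have $D(L_{k-1})\subseteq L_k$. If
$y_k\in\pm t_k+L_{k-1}$, then (\ref{eq:leibniz}) gives
$y_{k+1}=D(y_k)\in\pm D(t_k)+L_k=\mp t_{k+1}+L_k$. Since $y_0=t_0$, the $y_k$ are obtained
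from the $t_k$ by an invertible triangular change of variables.
\end{proof}

Let $P$ be the $\bN$-algebra generated by the $x_{ij}$. Call a monomial
$\prod x_{ij}^{m_{ij}}$ \emph{reduced} if all $m_{ij}<p$.

\begin{lemma}\label{lem:basis}
The reduced monomials span $P$ over $\bN$ and are a $\bZ$-basis of $L$.
\end{lemma}

\begin{proof}
By (\ref{eq:carry}), a monomial that is not reduced is an $\bN$-combination of monomials
with fewer factors. So the reduced monomials span $P$. Induction on $i$ in
(\ref{eq:carry}) shows that all the $x_{ij}$ lie in $L$, and then that
$x_{ij}\equiv y_j^{p^i}$ modulo $pL$. As $P$ contains the generators $y_j$, the reduced
monomials span $L$ over $\bZ$. Further,
\[
 \prod_{i,j}x_{ij}^{m_{ij}}\equiv\prod_jy_j^{\,m_{0j}+m_{1j}p+m_{2j}p^2+\cdots}
 \pmod{pL}.
\]
Base-$p$ expansions are unique, so distinct reduced monomials become distinct monomials
in $L/pL=\mathbb F_p[y_0,y_1,\dots]$. They are therefore linearly independent modulo $p$.
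Since $L$ is torsion free, they are linearly independent over $\bZ$.
\end{proof}

\begin{proposition}\label{pro:ptypical}
Theorem B holds, with $\Lambda_{\bN,(p)}=P$.
\end{proposition}

\begin{proof}
By (\ref{lem:basis}), $P$ is as in (\ref{sub:WP}), and it contains $e=x_{00}$. The
$\bN$-algebra $P^{\tn r}$ is generated by the copies of the $x_{ij}$ in the $r$ factors.
This generating set is stable under $\varphi$ and $D$, and so $P^{\tn r}$ is too, by
(\ref{sub:leibniz}).

Fix $g\in P^{\tn r}$. The $\bQ$-algebra map $f\mapsto f\circ g$ commutes with $\varphi$,
as one sees on the generators $\psi_n$, and hence with $D$. It sends $e$ to $g$, and so
\[
 x_{ij}\circ g=\varphi^iD^j(g)\in P^{\tn r}.
\]
Since the $x_{ij}$ generate $P$, we have $P\circ g\subseteq P^{\tn r}$. Now apply
(\ref{pro:criterion}).
\end{proof}

\subsection{Remark: finite length}
The same argument gives the truncated form of theorem B in \cite[(8.4)]{Borger}. Let
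$P_k$ be the $\bN$-algebra generated by the $x_{ij}$ with $i+j\leq k$. In the proof of
(\ref{lem:basis}), use only these generators and leave $m_{ij}$ unrestricted when
$i+j=k$. Expansions in base $p$ whose top digit is unrestricted are still unique, so
$P_k$ is the $\bN$-span of a $\bZ$-basis of $L_k$. By (\ref{sub:leibniz}), both $\varphi$
and $D$ send $P_l^{\tn r}$ into $P_{l+1}^{\tn r}$, and hence
$P_k\circ P_l^{\tn r}\subseteq P_{k+l}^{\tn r}$. The case $l=0$ makes $\Hom(P_k,A)$ an
$\bN$-algebra, as in the first paragraph of the proof of (\ref{pro:criterion}). The case
$r=1$ gives $P_k\circ P_l\subseteq P_{k+l}$.

\end{document}
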